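\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[KMS states, Bernstein polynomials and digraphs]{KMS states, Bernstein polynomials and digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Thomsen's theorem on the variation with temperature of the KMS simplices of the gauge action on a corner of a graph $C^*$-algebra. The graphs are made from Bernstein polynomials, and their harmonic vectors are found by solving a moment problem and a first order recursion.
\end{abstract}

\tableofcontents

\section{Introduction}

The equilibrium states of a flow on a simple unital $C^*$-algebra can depend on the temperature in a very irregular way. This was discovered by Bratteli, Elliott, Herman and Kishimoto, \cite{BEH}, \cite{BEK}, and Thomsen showed in \cite{T2} that it happens already for the gauge action on a corner of the $C^*$-algebra of a strongly connected row-finite graph. His theorem starts from a number $h>0$, a sequence of intervals $I_k$ and a sequence of compact metric spaces $X_k$. It produces a graph of entropy $h$, recurrent or transient as desired, such that for $\beta>h$ the $\beta$-KMS states form the simplex of probability measures on the one-point compactification of $\bigsqcup_{k:\,\beta\in I_k}X_k$. For a suitable choice of the data, no two inverse temperatures in $[h,\infty)$ have affinely homeomorphic simplices.

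The present paper does two things:
\begin{itemize}
\item It gives an elementary proof of this theorem in its full generality, that is, of Theorems 9.7 and 9.8 in \cite{T2} and their consequences 9.9--9.14. See Theorem \ref{main} and Corollary \ref{wild}.
\item It obtains the theorem from a more general one, Theorem \ref{general}, in which the simplex at $\beta$ is described by a single inequality
$$
\int \sum_{d\in\mathbb Z}e^{d\beta}f_d\ \mathrm d\mu\ \le\ 1 .
$$
Here $\mu$ is a positive measure on a given compact metric space, and the $f_d$ are arbitrary lower semi-continuous functions with values in $(0,\infty]$.
\end{itemize}

In \cite{T2} each $X_k$ is represented by a simple Bratteli diagram, obtained from Blackadar's realization theorem for Choquet simplices, \cite{Bl}. These diagrams are telescoped and glued to a ray, and estimates decide which harmonic vectors extend. To see that all extremal harmonic vectors have been found, the proof appeals to the convergence of Martin kernels and to the end space of a digraph. A later variant for flows on UHF algebras, \cite{T3}, also starts from Blackadar's theorem and telescoped diagrams. Much more general families of simplices are realized in \cite{ET} and \cite{EST}, but those flows come from dimension groups and classification theory rather than from a graph.

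None of these tools is needed below. We use one explicit Bratteli diagram, which is the same for all data apart from the level where it begins. Its vertices are Bernstein polynomials, and its harmonic vectors are the measures on the Hilbert cube. Any strictly positive rational polynomial can be represented exactly by a bundle of arrows into this diagram. The equations for a harmonic vector can therefore be solved outright, and the resulting inequality selects the spaces $X_k$ and the intervals $I_k$ at the same time. Apart from textbook facts, we quote only the simplicity of the algebras and the standard translation between KMS states and harmonic vectors.

Several ingredients are borrowed. The ray with arrows leading into a Bratteli diagram, the description of an interval by a two-sided power series, and the addition of return paths are Thomsen's ideas, \cite{T1}, \cite{T2}. The first-return argument goes back to Vere-Jones, \cite{V}. Lemmas \ref{bernstein} and \ref{moments} are versions of classical theorems of Bernstein, \cite{Be}, and Hausdorff, \cite{Ha}, \cite{HS}, and we include their short proofs. The link between these theorems and Pascal's triangle is well known; see the appendix of \cite{Re}, and \cite{GP}. Pascal's triangle also occurs as an example in Section 8 of \cite{T2}. What is new here is its use as a universal building block, in Proposition \ref{ray}. The general structure theory of \cite{T2} is bypassed, not reproved.

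The sections have the following contents.
\begin{itemize}
\item Section \ref{recap} reduces the problem to one about non-negative eigenvectors.
\item Section \ref{poly} contains three lemmas on polynomials.
\item Section \ref{tools} constructs the graphs and computes their harmonic vectors.
\item Section \ref{examples} chooses the functions $f_d$ which yield Thomsen's theorem.
\end{itemize}

\section{Recap on KMS states and harmonic vectors}\label{recap}

Let $\Gamma$ be a countable directed graph with a distinguished vertex $v_0$. We write $s(\xi)$, $r(\xi)$ and $|\xi|$ for the source, range and length of a finite path $\xi$. The adjacency matrix $A$ has as its entry $A_{v,w}$ the number of arrows from $v$ to $w$. All our graphs are \emph{row-finite}, meaning that each vertex emits finitely many arrows. For $\beta\in\mathbb R$ the set of \emph{normalized harmonic vectors} is
$$
H_\beta(\Gamma)=\left\{\psi\ge0:\ A\psi=e^\beta\psi,\ \psi_{v_0}=1\right\},
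$$
with the topology of pointwise convergence.

Suppose that $\Gamma$ is infinite and strongly connected. Its \emph{Gurevich entropy} is $h(\Gamma)=\limsup_n\frac1n\log A^n_{v_0,v_0}$. The graph is \emph{recurrent} if $\sum_nA^n_{v_0,v_0}e^{-nh(\Gamma)}=\infty$, and \emph{transient} otherwise.

The algebra $C^*(\Gamma)$ is the universal $C^*$-algebra generated by mutually orthogonal projections $P_v$ and partial isometries $S_a$, indexed by the vertices and the arrows, such that $S_a^*S_a=P_{r(a)}$ and $P_v=\sum_{s(a)=v}S_aS_a^*$. It is simple by Theorem 12 in \cite{Sz}. The gauge action $\alpha_t(S_a)=e^{it}S_a$ restricts to a $2\pi$-periodic flow on the simple unital corner $P_{v_0}C^*(\Gamma)P_{v_0}$. We denote the set of $\beta$-KMS states of this flow by $\mathcal S_\beta(\Gamma)$. For a path $\xi$, let $S_\xi$ be the product of the $S_a$ along $\xi$, and let $Z(\xi)$ be the set of infinite paths which begin with $\xi$.

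\begin{thm}[\cite{T1}, Theorems 2.2, 2.4, 2.7 and Remark 2.3]\label{dictionary}
Let $\Gamma$ be infinite, row-finite and strongly connected. The formulas
\begin{align*}
\omega(S_\xi S_\eta^*)&=\delta_{\xi,\eta}\,e^{-\beta|\xi|}\psi_{r(\xi)}\qquad\text{when } s(\xi)=s(\eta)=v_0,\\
m(Z(\xi))&=e^{-\beta|\xi|}\psi_{r(\xi)}\qquad\text{for all }\xi,
\end{align*}
define affine bijections $\psi\mapsto\omega$ and $\psi\mapsto m$ from $H_\beta(\Gamma)$ onto $\mathcal S_\beta(\Gamma)$ and onto the set of $e^\beta$-conformal measures with $m(Z(v_0))=1$, respectively.
\end{thm}

The formulas show that both bijections are homeomorphisms for the weak* topologies, so it suffices to compute $H_\beta(\Gamma)$. We call $m$ \emph{conservative} if $m$-almost every infinite path visits every vertex infinitely often.

For a compact metric space $Y$ we let $M_+(Y)$ be the cone of finite positive Borel measures on $Y$ and $M(Y)$ the set of probability measures, both with the weak* topology. The symbol $\simeq$ denotes affine homeomorphism.

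\section{Polynomials on the Hilbert cube}\label{poly}

Set $Q=[0,1]^{\mathbb N}$. A \emph{polynomial} is a real polynomial in finitely many of the coordinates $x_1,x_2,\dots$. It is \emph{rational} if its coefficients are rational, and \emph{strictly positive} if it is so at every point of $Q$. For $n\ge1$ let $\mathcal P_n$ be the space of polynomials in $x_1,\dots,x_n$ of degree at most $n$ in each variable. Let $B_n\subseteq\mathcal P_n$ consist of the polynomials
$$
b_{n,a}=\frac1{n!}\prod_{i=1}^n x_i^{a_i}(1-x_i)^{n-a_i},\qquad a\in\{0,1,\dots,n\}^n .
$$
The sets $B_n$ are mutually disjoint. The factor $1/n!$ is there to clear denominators.

\begin{lemma}\label{bernstein}
\begin{itemize}
\item[a)] $B_n$ is a basis of $\mathcal P_n$. We write $p=\sum_{b\in B_n}[p:b]\,b$ for $p\in\mathcal P_n$.
\item[b)] For $b\in B_n$ and $b'\in B_{n+1}$ the coefficient $[b:b']$ is a non-negative integer. For each $b'$ it is non-zero for some $b$.
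\item[c)] Let $p$ be a strictly positive polynomial. For all large $n$ the coefficients $[p:b]$, $b\in B_n$, are positive. If $p$ is rational, they are positive integers for all large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Expansion of $x^j=x^j(x+(1-x))^{n-j}$ in each variable gives
\begin{equation}\label{expand}
\prod_{i=1}^nx_i^{j_i}=\sum_a n!\prod_{i=1}^n\binom{n-j_i}{a_i-j_i}\,b_{n,a}
\end{equation}
for $0\le j_i\le n$. Thus $B_n$ spans $\mathcal P_n$, and a) follows by counting dimensions. For b), multiply $b$ by
$$
1=(x_{n+1}+(1-x_{n+1}))^{n+1}\prod_{i=1}^n(x_i+(1-x_i))
$$
and use $1/n!=(n+1)/(n+1)!$. Every element of $B_{n+1}$ occurs in one of these products.

For c), note that for fixed $j$ the quotient
$$
\binom{n-j}{k-j}\Big/\binom nk=\frac{k(k-1)\cdots(k-j+1)}{n(n-1)\cdots(n-j+1)}
$$
equals $(k/n)^j+O(1/n)$, uniformly in $0\le k\le n$. It equals $1$ when $j=0$. Applying \eqref{expand} to the finitely many monomials of $p$, we get
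$$
\frac{[p:b_{n,a}]}{n!\prod_i\binom n{a_i}}=p\left(\frac{a_1}n,\dots,\frac{a_n}n,0,0,\dots\right)+O(1/n),
$$
uniformly in $a$. Since $\min_Qp>0$, this is positive for large $n$. If $p$ is rational, \eqref{expand} shows that $[p:b_{n,a}]$ is an integer once $n!$ is a common denominator for the coefficients of $p$.
\end{proof}

\begin{lemma}\label{moments}
Let $N\ge1$. A function $\ell:\bigcup_{n\ge N}B_n\to[0,\infty)$ satisfies
\begin{equation}\label{consistent}
\ell(b)=\sum_{b'\in B_{n+1}}[b:b']\,\ell(b'),\qquad b\in B_n,\ n\ge N,
\end{equation}
if and only if there is a $\mu\in M_+(Q)$ such that $\ell(b)=\int b\,\mathrm d\mu$ for all $b$. The measure $\mu$ is unique.
\end{lemma}

\begin{proof}
The `if' part is clear. Conversely, extend $\ell$ linearly from $B_n$ to $\mathcal P_n$. By \eqref{consistent} these extensions fit together to a linear functional $L$ on all polynomials. By Lemma \ref{bernstein} c), $L$ is non-negative on strictly positive polynomials. Applied to $\|p\|_\infty+\epsilon\pm p$, this gives $|L(p)|\le L(1)\|p\|_\infty$. By the Stone--Weierstrass theorem $L$ extends uniquely to a positive functional on $C(Q)$, and the Riesz representation theorem gives $\mu$.
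\end{proof}

\begin{lemma}\label{sums}
Every lower semi-continuous function $f:Q\to(0,\infty]$ is the pointwise sum of a sequence of strictly positive rational polynomials.
\end{lemma}

\begin{proof}
Since $f$ is lower semi-continuous and has a positive lower bound, it is the limit of a non-decreasing sequence of strictly positive continuous functions. After multiplying the $i$'th of them by $1-2^{-i}$ we have continuous functions $0<g_1<g_2<\cdots$ with pointwise limit $f$. By the Stone--Weierstrass theorem there are rational polynomials $p_i$ with $g_i<p_i<g_{i+1}$. Then $f=p_1+\sum_{i\ge1}(p_{i+1}-p_i)$.
\end{proof}

\section{Tools for the construction}\label{tools}

\subsection{Attaching a ray}

Fix lower semi-continuous functions $f_d:Q\to(0,\infty]$, $d\in\mathbb Z$, and set
$$
G_\beta=\sum_{d\in\mathbb Z}e^{d\beta}f_d,\qquad
K_\beta=\left\{\mu\in M_+(Q):\ \int G_\beta\,\mathrm d\mu\le1\right\}.
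$$
The convex set $K_\beta$ is compact because $G_\beta$ is lower semi-continuous and has a positive lower bound.

Apply Lemma \ref{sums} to each $f_d$ and arrange all the terms in one sequence. This gives integers $d_i$ and strictly positive rational polynomials $q_i$, independent of $\beta$, such that
\begin{equation}\label{series}
G_\beta=\sum_{i=1}^\infty e^{d_i\beta}q_i .
\end{equation}
By Lemma \ref{bernstein} c) we can choose $n_1<n_2<\cdots$ such that $[q_i:b]$ is a positive integer for all $b\in B_{n_i}$, and such that the numbers
$$
j_i=n_i-d_i-1
$$
satisfy $0\le j_1<j_2<\cdots$. Put $B=\bigcup_{n\ge n_1}B_n$. Let $\Gamma^0$ be the graph with vertex set $\{v_0,v_1,v_2,\dots\}\sqcup B$ and with
\begin{itemize}
\item one arrow from $v_j$ to $v_{j+1}$, for $j\ge0$,
\item $[b:b']$ arrows from $b\in B_n$ to $b'\in B_{n+1}$, for $n\ge n_1$, and
\item $[q_i:b]$ arrows from $v_{j_i}$ to $b\in B_{n_i}$, for $i\ge1$.
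\end{itemize}
Schematically:
$$
\begin{array}{ccccccccccc}
v_0&\to&\cdots&\to&v_{j_1}&\to&\cdots&\to&v_{j_2}&\to&\cdots\\
&&&&\Downarrow&&&&\Downarrow&&\\
&&&&B_{n_1}&\Rightarrow&\cdots&\Rightarrow&B_{n_2}&\Rightarrow&\cdots
\end{array}
$$
This graph is row-finite and has no loops. By Lemma \ref{bernstein} b) every vertex can be reached from $v_0$. It can be reached by only finitely many paths, because $n_i\to\infty$.

\begin{prop}\label{ray}
$H_\beta(\Gamma^0)\simeq K_\beta$ for all $\beta\in\mathbb R$.
\end{prop}

\begin{proof}
Set $\lambda=e^\beta$, and let $\varphi$ be a vector over the vertices of $\Gamma^0$ with $\varphi_{v_0}=1$ which is non-negative on $B$. The eigenvector equations at the vertices in $B$ say that the function $\ell$ given by $\ell(b)=\lambda^{-n}\varphi_b$, $b\in B_n$, satisfies \eqref{consistent}. By Lemma \ref{moments} they hold if and only if
\begin{equation}\label{onB}
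\varphi_b=\lambda^n\int b\,\mathrm d\mu,\qquad b\in B_n,\ n\ge n_1,
\end{equation}
for a unique $\mu\in M_+(Q)$. Given \eqref{onB}, the equation at $v_j$ reads
$$
\lambda\varphi_{v_j}=\varphi_{v_{j+1}}+\begin{cases}\lambda^{n_i}\int q_i\,\mathrm d\mu&\text{if }j=j_i,\\ 0&\text{if }j\notin\{j_1,j_2,\dots\}.\end{cases}
$$
Divide by $\lambda^{j+1}$ and recall that $n_i-j_i-1=d_i$. The unique solution of this recursion is then seen to be
\begin{equation}\label{onray}
\varphi_{v_j}=\lambda^j\Big(1-\sum_{i:\,j_i<j}\lambda^{d_i}\int q_i\,\mathrm d\mu\Big).
\end{equation}
By \eqref{series} and monotone convergence, these numbers are all non-negative if and only if $\mu\in K_\beta$. Hence \eqref{onB} and \eqref{onray} define an affine bijection $K_\beta\to H_\beta(\Gamma^0)$. It is continuous because the sum in \eqref{onray} is finite, and it is a homeomorphism because $K_\beta$ is compact.
\end{proof}

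\subsection{Returning to $v_0$}

To adjust the entropy we need a greedy expansion.

\begin{lemma}\label{greedy}
Let $h>0$ and $\tau>0$. There are integers $c_j\ge0$, $j\ge1$, such that $\sum_jc_je^{-jh}=\tau$ and $\sum_jc_je^{-j\beta}=\infty$ for all $\beta<h$.
\end{lemma}

\begin{proof}
Choose $c_j$ recursively as the largest integer for which the partial sum $s_j=\sum_{i\le j}c_ie^{-ih}$ is at most $\tau(1-1/j)$. Then $c_j\ge0$ and $s_j>\tau(1-1/j)-e^{-jh}$. Hence $s_j\to\tau$, and for $j\ge2$
$$
c_je^{-jh}=s_j-s_{j-1}>\frac{\tau}{j(j-1)}-e^{-jh}.
$$
It follows that $c_je^{-j\beta}\to\infty$ when $\beta<h$.
\end{proof}

Fix $h>0$ and $0<\theta\le1$. For $b\in B$ let $W_\beta(b)$ be the finite sum $\sum_\xi e^{-\beta|\xi|}$ over the paths $\xi$ from $v_0$ to $b$ in $\Gamma^0$. Choose distinct positive integers $k(b)$ so large that
$$
\sigma=\sum_{b\in B}W_h(b)e^{-(k(b)+1)h}<\theta .
$$
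Take $c_j$ from Lemma \ref{greedy} with $\tau=\theta-\sigma$. We obtain a graph $\Gamma$ by adding to $\Gamma^0$ new vertices $v_{-1},v_{-2},\dots$ and
\begin{itemize}
\item one arrow from $v_{-k}$ to $v_{-k+1}$, for $k\ge1$,
\item one arrow from $b$ to $v_{-k(b)}$, for $b\in B$, and
\item $c_j$ arrows from $v_{j-1}$ to $v_0$, for $j\ge1$.
\end{itemize}
The graph $\Gamma$ is row-finite. Every vertex leads to $B$ or to some $v_{-k}$, and hence to $v_0$. Since the $k(b)$ are unbounded, $v_0$ leads to every vertex. Thus $\Gamma$ is strongly connected.

\begin{prop}\label{return}
We have $h(\Gamma)=h$, and $\Gamma$ is recurrent if and only if $\theta=1$. Furthermore:
\begin{itemize}
\item[a)] $H_\beta(\Gamma)=\emptyset$ when $\beta<h$.
\item[b)] $H_\beta(\Gamma)\simeq H_\beta(\Gamma^0)$ when $\beta>h$, and also when $\beta=h$ and $\theta<1$.
\item[c)] When $\theta=1$, the set $H_h(\Gamma)$ consists of one vector, and its conformal measure is conservative.
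\end{itemize}
\end{prop}

\begin{proof}
Set $\lambda=e^\beta$. Let $u$ be the $v_0$-column of the adjacency matrix $A$ of $\Gamma$, and let $C$ be $A$ with this column replaced by zeros. Put
$$
R=\sum_{n=0}^\infty\lambda^{-n-1}C^nu .
$$
Thus $R_v$ is the sum of $\lambda^{-|\xi|}$ over the paths $\xi$ of positive length from $v$ to $v_0$ in which only the last arrow ends at $v_0$. In particular,
$$
R_{v_0}=\sum_{b\in B}W_\beta(b)e^{-(k(b)+1)\beta}+\sum_{j\ge1}c_je^{-j\beta}.
$$
This number is infinite for $\beta<h$, equal to $\theta$ for $\beta=h$, and less than $\theta$ for $\beta>h$. Cutting the loops at $v_0$ at their visits to $v_0$ gives
$$
\sum_{n\ge0}A^n_{v_0,v_0}\lambda^{-n}=\sum_{k\ge0}(R_{v_0})^k ,
$$
which proves the assertions on entropy and recurrence.

For a vector $\psi\ge0$ with $\psi_{v_0}=1$, the equation $A\psi=\lambda\psi$ is the same as
\begin{equation}\label{inhom}
\psi=\lambda^{-1}(u+C\psi).
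\end{equation}
The vector $R$ solves \eqref{inhom}, and iteration of \eqref{inhom} shows that every non-negative solution dominates $R$. This proves a).

Let $\beta\ge h$. Each vertex $v\ne v_0$ is the range of a path $\xi$ from $v_0$ which does not return to $v_0$. As $\lambda^{-|\xi|}R_v\le R_{v_0}\le1$, all entries of $R$ are finite. Consequently $\psi\mapsto\psi-R$ is an affine homeomorphism from $H_\beta(\Gamma)$ onto
\begin{equation}\label{hom}
\left\{\varphi\ge0:\ C\varphi=\lambda\varphi,\ \varphi_{v_0}=1-R_{v_0}\right\}.
\end{equation}
The equations $C\varphi=\lambda\varphi$ at $v_{-1},v_{-2},\dots$ say that $\varphi$ vanishes at these vertices. The remaining equations are then exactly the eigenvector equations of $\Gamma^0$. If $R_{v_0}<1$, the set \eqref{hom} is therefore $(1-R_{v_0})H_\beta(\Gamma^0)$, which proves b).

If $R_{v_0}=1$, the set \eqref{hom} is $\{0\}$, since $\lambda^{-|\xi|}\varphi_v\le\varphi_{v_0}$ for $\xi$ as above. Hence $H_h(\Gamma)=\{R\}$ when $\theta=1$. On the paths starting at $v$, the conformal measure of $R$ is $R_v$ times the law of the Markov chain which follows an arrow $a$ with probability $\lambda^{-1}R_{r(a)}/R_{s(a)}$. This chain is irreducible, and its probability of return to $v_0$ is $R_{v_0}=1$. It is thus recurrent and almost surely visits every vertex infinitely often. This proves c).
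\end{proof}

\begin{thm}\label{general}
Let $h>0$, let $Y$ be a compact metric space, and let $f_d:Y\to(0,\infty]$, $d\in\mathbb Z$, be lower semi-continuous. Set
$$
K_\beta=\Big\{\mu\in M_+(Y):\ \int\sum_{d\in\mathbb Z}e^{d\beta}f_d\ \mathrm d\mu\le1\Big\}.
$$
There are strongly connected row-finite graphs $\Gamma$ and $\Gamma'$ of Gurevich entropy $h$, each with a distinguished vertex $v_0$, such that
\begin{itemize}
\item $\Gamma$ is recurrent and $\Gamma'$ is transient,
\item $\mathcal S_\beta(\Gamma)$ and $\mathcal S_\beta(\Gamma')$ are empty for $\beta<h$,
\item $\mathcal S_h(\Gamma)$ is a single state, given by a conservative conformal measure, and
\item $\mathcal S_\beta(\Gamma)\simeq K_\beta$ for $\beta>h$, while $\mathcal S_\beta(\Gamma')\simeq K_\beta$ for $\beta\ge h$.
\end{itemize}
\end{thm}

\begin{proof}
Embed $Y$ as a closed subset of $Q$ and set $f_d=\infty$ on $Q\setminus Y$. The extended functions are lower semi-continuous, and $K_\beta$ is unchanged. Now combine Proposition \ref{ray}, Proposition \ref{return} and Theorem \ref{dictionary}, with $\theta=1$ for $\Gamma$ and $\theta=1/2$ for $\Gamma'$.
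\end{proof}

\section{Prescribing the simplices}\label{examples}

\subsection{Choosing the functions}

Intervals may be empty, degenerate or unbounded, and they may or may not contain their endpoints.

\begin{lemma}\label{interval}
For every interval $I\subseteq\mathbb R$ there are numbers $t_d>0$, $d\in\mathbb Z$, such that $\sum_dt_de^{d\beta}<\infty$ if and only if $\beta\in I$.
\end{lemma}

\begin{proof}
If $I=\emptyset$, take all $t_d=1$. Otherwise set $t_0=1$, and for $d\ne0$ set
$$
t_d=\begin{cases}1/|d|!&\text{if $z$ is infinite},\\ e^{-dz}/d^2&\text{if } z\in I,\\ e^{-dz}&\text{if } z\in\mathbb R\setminus I,\end{cases}
$$
where $z=\sup I$ when $d>0$ and $z=\inf I$ when $d<0$. The terms with $d>0$ then impose the condition at the right end of $I$, and those with $d<0$ the condition at the left end.
\end{proof}

\begin{thm}[Thomsen]\label{main}
Let $h>0$, let $I_1,I_2,\dots$ be intervals and let $X_1,X_2,\dots$ be compact metric spaces. Denote by $X_\beta$ the one-point compactification of the topological disjoint union $\bigsqcup_{k:\,\beta\in I_k}X_k$, the added point being isolated if the union is compact. There are strongly connected row-finite graphs $\Gamma$ and $\Gamma'$ of Gurevich entropy $h$, each with a distinguished vertex $v_0$, such that
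\begin{itemize}
\item $\Gamma$ is recurrent and $\Gamma'$ is transient,
\item $\mathcal S_\beta(\Gamma)$ and $\mathcal S_\beta(\Gamma')$ are empty for $\beta<h$,
\item $\mathcal S_h(\Gamma)$ is a single state, given by a conservative conformal measure, and
\item $\mathcal S_\beta(\Gamma)\simeq M(X_\beta)$ for $\beta>h$, while $\mathcal S_\beta(\Gamma')\simeq M(X_\beta)$ for $\beta\ge h$.
\end{itemize}
The same description applies to the normalized harmonic vectors and to the normalized conformal measures.
\end{thm}

\begin{proof}
For each $k$ let $(t_{k,d})_{d\in\mathbb Z}$ be the numbers which Lemma \ref{interval} gives for $I_k$. Changing finitely many of them does not affect convergence, so we may assume that $t_{k,d}=k$ when $|d|\le k$. Let $Y=\{*\}\cup\bigsqcup_kX_k$ be the one-point compactification of the disjoint union of all the $X_k$. It is compact and metrizable. Define
$$
f_d=t_{k,d}\ \text{ on }X_k,\qquad f_d(*)=\infty .
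$$
Each $f_d:Y\to(0,\infty]$ is continuous, since $t_{k,d}\to\infty$ as $k\to\infty$. By Theorem \ref{general} it remains to show that $K_\beta\simeq M(X_\beta)$.

On $X_k$ the function $G_\beta=\sum_de^{d\beta}f_d$ is a constant. This constant is at least $k$, and it is finite exactly when $\beta\in I_k$. Hence $X_\beta$ is the closed subset $\{G_\beta<\infty\}\cup\{*\}$ of $Y$, and $1/G_\beta$ is a continuous function on $X_\beta$ which vanishes only at $*$. Therefore
$$
M(X_\beta)\ni\nu\ \mapsto\ \frac1{G_\beta}\,\nu\in K_\beta
$$
is a continuous affine map. It has the inverse
$$
\mu\ \mapsto\ G_\beta\,\mu+\Big(1-\int G_\beta\,\mathrm d\mu\Big)\delta_* ,
$$
and it is a homeomorphism because $M(X_\beta)$ is compact.
\end{proof}

\begin{cor}[Thomsen]\label{wild}
For every $h>0$ there is a recurrent, and also a transient, strongly connected row-finite graph $\Gamma$ of entropy $h$ with a vertex $v_0$ such that the gauge action on the simple unital $C^*$-algebra $P_{v_0}C^*(\Gamma)P_{v_0}$ has these properties:
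\begin{itemize}
\item $\beta$-KMS states exist if and only if $\beta\ge h$.
\item For $\beta\ge h$ they form an infinite dimensional Bauer simplex, except that the $h$-KMS state is unique in the recurrent case.
\item The simplices belonging to two different values $\beta,\beta'\ge h$ are never affinely homeomorphic.
\end{itemize}
\end{cor}

\begin{proof}
Let $z_1,z_2,\dots$ enumerate the rational numbers greater than $h$, and apply Theorem \ref{main} with $I_k=[h,z_k)$ and $X_k=[0,1]^k$. For $\beta\ge h$ the space $X_\beta$ is infinite, and it is homeomorphic to the extreme boundary of $M(X_\beta)$. It has a connected component of dimension $k\ge1$ if and only if $\beta<z_k$. If $h\le\beta<\beta'$, some $z_k$ lies between $\beta$ and $\beta'$, so $X_\beta$ and $X_{\beta'}$ are not homeomorphic.
\end{proof}

\subsection{Further consequences}

\begin{remark}
Theorems 9.13 and 9.14 in \cite{T2} on Markov chains follow by a Doob transform, as they do there. Let $A$ be the adjacency matrix of a graph from Corollary \ref{wild}, let $0<\rho\le1$, set $\beta=h-\log\rho$, and pick $\psi\in H_\beta(\Gamma)$. Then $P_{v,w}=e^{-\beta}A_{v,w}\psi_w/\psi_v$ is an irreducible stochastic matrix of finite range and spectral radius $\rho$. It is $\rho$-recurrent exactly when $\Gamma$ is recurrent. For $t\ge\rho$, multiplication by $\psi$ identifies the non-negative solutions of $Pg=tg$, $g_{v_0}=1$, with $H_{\beta+\log t}(\Gamma)$. These simplices are therefore mutually non-isomorphic.

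The tensor product construction in Section 12 of \cite{T2}, which cuts the set of inverse temperatures down to a given closed set of positive numbers, uses only the properties in Corollary \ref{wild}. It applies to the present graphs without change.
\end{remark}

\begin{remark}
Theorem \ref{general} also realizes continuous families of spaces. Let $\pi:Y\to\mathbb R$ be a continuous function on a compact metric space, and take $f_d=e^{-d\pi}/(1+d^2)$. Then $\sum_de^{d\beta}f_d$ is a finite constant on $\pi^{-1}(\beta)$ and is infinite elsewhere. Hence for every $\beta>h$ the $\beta$-KMS states form the simplex of probability measures on the fibre $\pi^{-1}(\beta)$ with one isolated point added.
\end{remark}

\end{document}
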